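\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[all]{xy}
\usepackage[top=35mm, bottom=25mm, left=30mm, right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sm}{\setminus}
\newcommand{\sy}[2]{(#1 \,|\, #2)}

\begin{document}

\title[Shift modules, rear maps, and the Koszul complex]
{Shift modules, rear maps, and the Koszul complex}
\author{Claude}
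\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fl{\o}ystad's theorem that a finitely generated
shift module is expanded from a finite one, at a level given up to one by
its regularity. A single change of coordinates splits the Koszul complex
of any shift module into two-term complexes, and the theorem is read off
from these. The same splitting gives all multigraded Betti numbers of a
shift module, and the exactness of Fl{\o}ystad's generalized
Eliahou-Kervaire resolution.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Strongly stable ideals are useful because so much can be seen from their
generators. In algebraic geometry they arise as generic initial ideals in
characteristic zero, and for the reverse lexicographic order this
degeneration keeps the regularity \cite{Ba-St}. In commutative algebra their
minimal free resolutions are known explicitly \cite{EK}, and so is their
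Koszul homology \cite{Ar-He}. In combinatorics their relatives are the shifted
complexes, whose homology is found by counting faces \cite{Bj-Ka}.

Fl{\o}ystad \cite{Fl} placed these ideals in an abelian category, that of
{\it shift modules}. These are multigraded modules with operators imitating
the replacement of a variable $x_{p+1}$ by $x_p$. A {\it finite} shift module
lives in degrees at most $n$, and it can be {\it expanded} to a shift module
over the polynomial ring. The modules so obtained are called $n$-expanded.

This article treats three matters by one computation:
\begin{itemize}
\item[1.] Expansion: the structure theorem for finitely generated shift modules,
\item[2.] Betti numbers: a formula valid for every shift module,
\item[3.] Resolutions: the generalized Eliahou-Kervaire resolution.
\end{itemize}

\medskip
\noindent {\bf 1. Expansion.} Our main purpose is a simpler proof of the
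structure theorem \cite[Theorem 6.12]{Fl}.

\medskip
\noindent {\bf Theorem \ref{thm:exp}.}
{\em A non-zero finitely generated shift module $M$ over
$k[x_1, \ldots, x_m]$ is $n$-expanded for some $n$, and the least such $n$ is
$\reg M$ or $\reg M + 1$.}

\medskip
The statement in \cite{Fl} has $\reg M - 1$ as the second value. This is a
misprint: the proof there arrives at $\reg M = n-1$. See also
Example \ref{ex:sign}.

The only earlier proof we know is the one in \cite{Fl}, and it goes through
the homological algebra of the category of shift modules. The projectives are
classified and a minimal presentation is chosen. An equivalence with modules
over an incidence algebra provides finite projective resolutions. The
regularity of the projectives is known from the theory of strongly stable
ideals, and it is carried over to $M$ by successive mapping cones.

We need none of these steps. We consider instead, for each monomial $w$ with
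last variable $x_b$, the {\it rear map}
\[ \rho_w : M_{w/x_b} \xrightarrow{\ \cdot x_b\ } M_w. \]
Almost by definition, $M$ is $n$-expanded iff these maps are bijective for
$\deg w > n$. On the other hand the Koszul complex of $M$ is a direct sum of
copies of the rear maps, Proposition \ref{pro:split}. The theorem follows by
comparing degrees. The only outside facts used are that Koszul homology
computes $\Tor$, and that the polynomial ring is noetherian.

\medskip
\noindent {\bf 2. Betti numbers.} The splitting determines more than the
regularity. It gives every multigraded Betti number in terms of the kernels
and cokernels of the rear maps, Corollary \ref{cor:tor}. For a strongly stable
ideal this is the Eliahou-Kervaire formula, which here is a consequence
rather than an ingredient. The closest earlier computations, for ideals, are
those of \cite{Ar-He} and \cite[Ch.2]{Mi-St}, and behind our change of
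coordinates lie the near-cones of \cite{Bj-Ka}, see Remark \ref{rem:earlier}.

\medskip
\noindent {\bf 3. Resolutions.} A shift module is {\it rear torsion-free} when
its rear maps are injective. For such modules \cite[Theorem 14.6]{Fl} gives an
explicit free resolution, also in infinitely many variables. We deduce this
theorem from the same splitting, with no ordering of basis elements or
reduction of syzygies. Here we borrow a device from \cite{EK} and \cite{Sk},
see Remark \ref{rem:EK}.

\medskip
Section \ref{sec:shift} recalls the definitions and describes expanded modules
by their rear maps. Section \ref{sec:koszul} splits the Koszul complex and
completes the proof of the main theorem. Section \ref{sec:EK} is the
application to resolutions. From \cite{Fl} we use only definitions, and the
dualities studied there play no role.

\section{Shift modules and their rear maps}
\label{sec:shift}

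We recall shift modules and their expansions from \cite[Sections 5, 6]{Fl},
and show that the rear maps detect when a module is expanded.

Let $k$ be a field and $S = k[x_1, \ldots, x_m]$. Multidegrees are written as
monomials. For a monomial $u$ let $\max u$ be the largest index of a variable
dividing $u$, with $\max 1 = 1$. We put $x_{m+1} = 1$. This is not counted as
a variable, and it divides every monomial. Finally $[b] = \{1, \ldots, b\}$.

\subsection{Shift modules}

\begin{definition} \label{def:shift}
A {\it shift module} over $S$ is a vector space $M = \bigoplus_u M_u$, with a
finite dimensional part for each monomial $u$, together with linear maps, the
{\it shifts},
\[ s_p : M_u \to M_{u x_p/x_{p+1}}, \quad
   \text{for } p \in [m] \text{ and } x_{p+1} \text{ dividing } u. \]
It is required that $s_p s_q = s_q s_p$ on $M_u$ whenever $p \neq q$ and both
$s_p$ and $s_q$ are defined on $M_u$.
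\end{definition}

In \cite{Fl} the map $s_p$ is extended by zero to the remaining multidegrees.
We leave it undefined there. So in a {\it composite of shifts} every factor is
to be defined in the multidegree where it is applied. The empty composite is
the identity. The following is also observed in \cite[Subsection 6.2]{Fl}.

\begin{lemma} \label{lem:path}
Any two composites of shifts from $M_u$ to $M_v$ are equal.
\end{lemma}

\begin{proof}
The fractions $x_p/x_{p+1}$, $p \in [m]$, are multiplicatively independent, so
$v/u$ determines how often each $s_p$ occurs. Suppose $s_q$ is applied
directly after $s_p$, with $q > p$. Since $s_p$ only affects the exponents of
$x_p$ and $x_{p+1}$, the shift $s_q$ was defined already before $s_p$ was
applied, and the two may be interchanged. Hence each composite equals the one
where the shifts are applied in order of decreasing index.
\end{proof}

For $p < q \leq m+1$ the composite $s_{p,q} = s_p s_{p+1} \cdots s_{q-1}$ is
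defined on $M_u$ when $x_q$ divides $u$, and it maps to $M_{ux_p/x_q}$. The
variable $x_p$ acts on $M$ as $s_{p,m+1}$. By the lemma these actions commute,
so $M$ is a multigraded $S$-module.

\begin{definition}
For a monomial $w \neq 1$ with $b = \max w$, the {\it rear map}
$\rho_w : M_{w/x_b} \to M_w$ is multiplication by $x_b$. For $w = 1$ it is the
map $0 \to M_w$.
\end{definition}

\subsection{Expanded modules}

Let $n \geq 0$. A {\it finite shift module} $V$ of level $n$ is given as in
Definition \ref{def:shift}, but using only monomials of degree $\leq n$, so
that $s_m$ is defined on $V_u$ only for $\deg u < n$. (In \cite{Fl} this is a
shift module over $\Delta_{m+1}(n)$, the last coordinate being $n - \deg u$.)
An example is the part $M_{\leq n}$ of a shift module $M$.

For $u = x_{a_1} \cdots x_{a_t}$ with $a_1 \leq \cdots \leq a_t$, let
$\bar{u}$ be the product of the first $\min(n,t)$ factors. The
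{\it expansion} $E$ of $V$ has parts $E_u = V_{\bar{u}}$. When $x_{p+1}$
divides $u$, its shift $s_p$ on $E_u$ is:
\begin{itemize}
\item the identity of $V_{\bar u}$, if $\deg u \geq n$ and
  $p \geq \max \bar{u}$,
\item the shift $s_p$ of $V$, otherwise.
\end{itemize}
A shift module is {\it $n$-expanded} if it is isomorphic, by a multigraded
map commuting with the shifts, to such an $E$.

\begin{lemma} \label{lem:exp}
A shift module $M$ is $n$-expanded iff $\rho_w$ is bijective for every $w$ of
degree $> n$.
\end{lemma}

\begin{proof}
Let $\deg w > n$ and $b = \max w$. The map $\rho_w = s_b \cdots s_m$ passes
through the multidegrees $u = wx_j/x_b$ with $b \leq j \leq m+1$. These have
$\deg u \geq n$ and $\bar{u} = \bar{w}$, and $\max \bar{w} \leq b$. So in an
expansion $\rho_w$ is the identity.

Conversely, let $E$ be the expansion of $M_{\leq n}$. Define $\phi : E \to M$
on $E_u = M_{\bar u}$ by multiplying in turn with
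$x_{a_{n+1}}, \ldots, x_{a_t}$. Each step is a rear map $\rho_w$ with
$\deg w > n$, so $\phi$ is bijective. On $E_u$ both $\phi s_p$ and $s_p \phi$
are composites of shifts of $M$, so they agree by Lemma \ref{lem:path}.
\end{proof}

\section{The Koszul complex and the expansion theorem}
\label{sec:koszul}

We show that the Koszul complex of a shift module is a direct sum of rear
maps. The Betti numbers and the main theorem follow at once.

\subsection{Splitting the Koszul complex}

For a set $R$ of indices let $x_R = \prod_{i \in R} x_i$, and let $e_R$ be the
exterior product of the $e_i$, $i \in R$, in increasing order. The Koszul
complex $K(M) = \bigoplus_{R} e_R \otimes M$ has $e_R \otimes M_w$ in
homological degree $|R|$ and multidegree $x_R w$. Its differential is
\[ \partial(e_R \otimes z) =
   \sum_{i \in R} \epsilon(i,R)\, e_{R \sm i} \otimes x_i z, \qquad
   \epsilon(i,R) = (-1)^{|\{ j \in R \,:\, j < i \}|}, \]
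and its homology is $\Tor^S(M,k)$. Two variables suffice to show the idea.

\begin{example}
Let $m = 2$ and let $x_1x_2$ divide $u$. Then $K(M)_u$ is the total complex of
the square
\[ \xymatrix{ M_{u/x_1x_2} \ar[r]^{x_2} \ar[d]_{x_1} &
      M_{u/x_1} \ar[d]^{x_1} \ar@{-->}[dl]_{s_1} \\
    M_{u/x_2} \ar[r]_{x_2} & M_u. } \]
The shift $s_1$ is a diagonal making both triangles commute. Using it to
change coordinates in $M_{u/x_1} \oplus M_{u/x_2}$ clears both vertical maps.
What remains are the horizontal maps, and these are rear maps.
\end{example}

\begin{proposition} \label{pro:split}
Let $M$ be a shift module, $u$ a monomial, and $b = \max u$. Then $K(M)_u$ is
isomorphic to the direct sum, over all $R \subseteq [b-1]$ with $x_R$ dividing
$u$, of the two-term complexes $\rho_{u/x_R}$ placed in homological degrees
$|R|+1$ and $|R|$.
\end{proposition}

\begin{proof}
This is clear for $u = 1$, so let $u \neq 1$. With $R$ ranging as stated, put
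\[ A = \bigoplus_R e_R \otimes M_{u/x_R}, \qquad
   B = \bigoplus_R e_R \otimes M_{u/(x_R x_b)}. \]
Then $K(M)_u = A \oplus (e_b \wedge B)$, and we write $(\alpha, \beta)$ for
$\alpha + e_b \wedge \beta$. Let $\rho : B \to A$ be multiplication by $x_b$.
As $\max (u/x_R) = b$, this is the direct sum of the rear maps
$\rho_{u/x_R}$. Define a map in the other direction by
\[ \theta : A \to B, \qquad e_R \otimes z \mapsto
   \sum_{i \in R} \epsilon(i,R)\, e_{R \sm i} \otimes s_{i,b}(z). \]
By Lemma \ref{lem:path} we have $x_i = s_{i,b}\, x_b$, and in multidegrees
divisible by $x_b$ also $x_i = x_b\, s_{i,b}$ and
$s_{j,b}\, x_i = s_{i,b}\, x_j$, for $i,j < b$. These give respectively
\[ \partial = \theta \rho \ \text{ on } B, \qquad
   \partial = \rho \theta \ \text{ on } A, \qquad
   \theta \rho \theta = \theta \partial = 0 \ \text{ on } A. \]
For the last one, note that the two orders of removing $i$ and $j$ from $R$
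carry opposite signs. Since
$\partial(e_b \wedge \beta) = \rho\beta - e_b \wedge \partial \beta$, the
differential of $K(M)_u$ is
\[ \partial(\alpha, \beta) =
   (\rho\theta\alpha + \rho\beta,\ -\theta\rho\beta). \]
The automorphism $\Phi(\alpha, \beta) = (\alpha,\ \beta + \theta\alpha)$
preserves homological degree, and
\[ \Phi \partial (\alpha, \beta)
   = (\rho\theta\alpha + \rho\beta,\ \theta\rho\theta\alpha)
   = (\rho(\beta + \theta\alpha),\ 0). \]
So $\Phi$ turns $\partial$ into the differential
$(\alpha, \beta) \mapsto (\rho\beta, 0)$.
\end{proof}

Taking homology and writing $w = u/x_R$ we get:

\begin{corollary} \label{cor:tor}
The vector space $\Tor^S(M,k)$ is the direct sum, over all monomials $w$ and
all $R \subseteq [\max w - 1]$, of
\begin{itemize}
\item[a.] a copy of $\coker \rho_w$ in homological degree $|R|$ and
  multidegree $x_R w$,
\item[b.] a copy of $\ker \rho_w$ in homological degree $|R|+1$ and
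  multidegree $x_R w$.
\end{itemize}
\end{corollary}

\subsection{The expansion theorem}

Recall that $\reg M$ is the largest $j$ such that $\Tor_i^S(M,k)$ is non-zero
in total degree $i+j$ for some $i$.

\begin{theorem} \label{thm:exp}
Let $M$ be a non-zero shift module, finitely generated over $S$. Then $M$ is
$n$-expanded for some $n$, and the least such $n$ is $\reg M$ or
$\reg M + 1$. More precisely, let
\[ a = \sup \{ \deg w \,|\, \coker \rho_w \neq 0 \}, \qquad
   c = \sup \{ \deg w \,|\, \ker \rho_w \neq 0 \}, \]
where $\sup \emptyset = -\infty$. Then the least $n$ is $\max(a,c)$, while
$\reg M = \max(a, c-1)$.
\end{theorem}

\begin{proof}
In Corollary \ref{cor:tor}, total degree minus homological degree is $\deg w$
for each copy of $\coker \rho_w$, and $\deg w - 1$ for each copy of
$\ker \rho_w$. Each of these spaces does occur, for $R = \emptyset$. Hence
$\reg M = \max(a,c-1)$. Since $M$ is finitely generated this is finite, so
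$a, c < \infty$. Also $a \geq 0$ since $\Tor_0^S(M,k) \neq 0$. By
Lemma \ref{lem:exp}, $M$ is $n$-expanded iff $n \geq \max(a,c)$.
\end{proof}

\begin{example} \label{ex:sign}
Both values occur. The ideal $(x_1^d)$ has $a = d$ and $c = -\infty$, so the
least $n$ is its regularity $d$. For $d \geq 1$ the quotient $S/(x_1^d)$ has
$a = 0$ and $c = d$. Its regularity is $d-1$ and the least $n$ is $d$.
\end{example}

\subsection{Betti numbers}

Counting the sets $R$ in Corollary \ref{cor:tor}, the graded Betti numbers of
any shift module are
\begin{align*}
\beta_{i,i+j}(M) = {} & \sum_{\deg w = j} \binom{\max w - 1}{i}
      \dim \coker \rho_w \\
   & + \sum_{\deg w = j+1} \binom{\max w - 1}{i-1} \dim \ker \rho_w.
\end{align*}
The case $i = 0$ of the corollary says that $\dim \coker \rho_w$ is the number
of minimal generators of multidegree $w$.

\begin{example}
For a strongly stable ideal the kernels vanish, and this is the formula of
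Eliahou and Kervaire. For strongly stable ideals $I \subseteq J$ and
$M = J/I$, the kernels and cokernels have dimension at most one. The cokernel
is non-zero when $w$ is a minimal generator of $J$ but not of $I$, and the
kernel is non-zero when $w$ is a minimal generator of $I$ but not of $J$.

For instance let $J = (x_1,x_2)$ and $I = (x_1^2, x_1x_2)$. The monomials
$x_1, x_2, x_1^2, x_1x_2$ contribute $(1,0,0)$, $(1,1,0)$, $(0,1,0)$,
$(0,1,1)$ to the total Betti numbers. The sum $(2,3,1)$ agrees with the
isomorphism of $S$-modules
$J/I \cong (S/J)(-1) \oplus (S/(x_1))(-1)$.
\end{example}

\begin{remark} \label{rem:earlier}
For a stable ideal $I$, Aramova and Herzog \cite[Prop.2.1]{Ar-He} give a basis
of the Koszul homology of $S/I$, by induction on the number of variables in
the Koszul complex. Miller and Sturmfels \cite[Ch.2]{Mi-St} work one
multidegree at a time, as we do. For strongly stable $I$, the complex $K(I)_u$
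is the reduced chain complex of a shifted simplicial complex. Such a complex
is a near-cone in the sense of Bj\"orner and Kalai \cite{Bj-Ka}: any vertex of
a face avoiding the apex may be exchanged for the apex. Our map $\theta$ is a
linear version of this exchange, with apex $b$. In this form it needs neither
a monomial basis nor injectivity of the multiplication maps.
\end{remark}

\section{Resolutions of rear torsion-free modules}
\label{sec:EK}

We derive the generalized Eliahou-Kervaire resolution
\cite[Theorem 14.6]{Fl} from Proposition \ref{pro:split}. In this section $S$
may also be the ring $k[x_\NN]$ in the variables $x_1, x_2, \ldots$, and $\mm$
is the ideal generated by the variables.

\subsection{Rear torsion-free modules and their bases}

A shift module over $k[x_\NN]$, see \cite[Section 7]{Fl}, has maps
$s_{p,q} : M_u \to M_{ux_p/x_q}$ for $p < q \leq \infty$ and $x_q$ dividing
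$u$, where $x_\infty = 1$. They satisfy $s_{p,r}s_{r,q} = s_{p,q}$, two of
them with different second indices commute on any $M_u$ where both are
defined, and $x_p$ acts as $s_{p,\infty}$. The parts $M_u$ with
$\max u \leq m$ then form a shift module over $k[x_1, \ldots, x_m]$, with
shifts $s_{1,2}, \ldots, s_{m-1,m}, s_{m,\infty}$. Since $K(M)_u$ only
involves multidegrees dividing $u$, Proposition \ref{pro:split} and
Corollary \ref{cor:tor} hold also over $k[x_\NN]$.

For an element $z \in M_w$ write $\max z = \max w$. Let $T_b$ be the set of
monomials in the variables $x_j$ with $j \geq b$. The module $M$ is
{\it rear torsion-free} if for every $w$ the monomials in $T_{\max w}$ act
injectively on $M_w$. Equivalently, all rear maps are injective. Fix such an
$M$, and a minimal set $U$ of multihomogeneous generators.

\begin{lemma} \label{lem:basis}
The elements $vg$ with $g \in U$ and $v \in T_{\max g}$ are a $k$-basis of $M$.
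\end{lemma}

\begin{proof}
Let $b = \max w$. For $i < b$ we have $x_i = x_b\, s_{i,b}$ on $M_{w/x_i}$, so
$(\mm M)_w = \im \rho_w$. Thus the generators of multidegree $w$ are a basis
of a complement of $\im \rho_w$. The listed elements of multidegree $w$ with
$v \neq 1$ are precisely $x_b$ times those of multidegree $w/x_b$. As $\rho_w$
is injective, we conclude by induction on $\deg w$.
\end{proof}

\subsection{The resolution}

Let $F_p$ be the free $S$-module on the symbols $\sy{R}{g}$, where $g \in U$
and $R \subseteq [\max g - 1]$ has $p$ elements. For $g \in M_w$ this symbol
has multidegree $x_R w$. As in \cite{EK} we set $\sy{R}{g} = 0$ for all other
finite sets $R$. Define $\sy{R}{z}$ for all $z \in M$, $k$-linearly in $z$, by
$\sy{R}{vg} = v \sy{R}{g}$ on the basis of Lemma \ref{lem:basis}. If
$\max z \leq b$, then only generators with $\max g \leq b$ occur in $z$, and so
\begin{equation} \label{eq:rules}
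\sy{R}{vz} = v \sy{R}{z} \ \text{ for } v \in T_b, \qquad
\sy{R}{z} = 0 \ \text{ for } R \not\subseteq [b-1].
\end{equation}
Define $S$-linear maps $d : F_p \to F_{p-1}$ on the basis symbols, with
$b = \max g$, by
\[ d\sy{R}{g} = \sum_{i \in R} \epsilon(i,R)
   \big[ x_i \sy{R \sm i}{g} - x_b \sy{R \sm i}{s_{i,b}(g)} \big]. \]
Up to an overall sign this is the map $\delta - \mu$ of
\cite[Section 14]{Fl}. By \eqref{eq:rules} the term
$x_b \sy{R \sm i}{s_{i,b}(g)}$ equals $\sy{R \sm i}{x_i g}$.

\begin{lemma} \label{lem:chain}
For every finite set $R$ of indices and every $z \in M$,
\[ d\sy{R}{z} = \sum_{i \in R} \epsilon(i,R)
   \big[ x_i \sy{R \sm i}{z} - \sy{R \sm i}{x_i z} \big]. \]
\end{lemma}

\begin{proof}
We may assume $z = vg$ with $b = \max g$ and $v \in T_b$. By \eqref{eq:rules}
the terms with $i \geq b$ vanish. For $i < b$ we have $\max (x_i g) = b$, so
by \eqref{eq:rules} the right side is
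\[ v \sum_{i \in R,\ i < b} \epsilon(i,R)
   \big[ x_i \sy{R \sm i}{g} - \sy{R \sm i}{x_i g} \big]. \]
If $R \subseteq [b-1]$ this is $v \cdot d\sy{R}{g} = d\sy{R}{z}$. Otherwise
none of these sets $R \sm i$ is contained in $[b-1]$. Then the sum is zero by
\eqref{eq:rules}, and so is $\sy{R}{z} = v\sy{R}{g}$.
\end{proof}

\begin{theorem} \label{thm:EK}
For a rear torsion-free shift module $M$, the modules $F_p$ with the maps $d$
and the augmentation $\sy{\emptyset}{g} \mapsto g$ form a minimal free
resolution of $M$.
\end{theorem}

\begin{proof}
View $S \otimes_k M$ as polynomials with coefficients in $M$. The operators
$x_i \otimes 1 - 1 \otimes x_i$ are monic in distinct variables, so they form
a regular sequence on it, with quotient $M$. Their Koszul complex $G$ is
therefore a resolution of $M$. (For $k[x_\NN]$ take the union over finite
initial parts of the sequence.) It is free over $S$ acting on the first
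factor, and $G/\mm G$ is $K(M)$ with differential $-\partial$.

Let $\pi : G \to F$ be the $S$-linear surjection sending
$e_R \otimes (1 \otimes z)$ to $\sy{R}{z}$. Lemma \ref{lem:chain} says that
$\pi$ commutes with the differentials, whence $d^2 = 0$. Clearly $\pi$
respects the augmentations, and $dF \subseteq \mm F$.

Reduce $\pi$ modulo $\mm$. In multidegree $1$ this gives an isomorphism. In
multidegree $u \neq 1$ use the notation from the proof of
Proposition \ref{pro:split}. By Lemma \ref{lem:basis} and \eqref{eq:rules},
$(F/\mm F)_u$ identifies with $A/\rho B$, with zero differential, and $\pi$
sends $(\alpha, \beta)$ to the class of $\alpha$. This is a quasi-isomorphism,
since $\Phi$ does not change $\alpha$ and $\rho$ is injective.

So the cone $C$ of $\pi$ is a complex of free modules with $C/\mm C$ exact.
Then each $\mm^j C/\mm^{j+1}C = (\mm^j/\mm^{j+1}) \otimes_k C/\mm C$ is exact.
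In each multidegree the filtration by the $\mm^j C$ is finite, so $C$ is exact
and $\pi$ is a quasi-isomorphism.
\end{proof}

\begin{remark} \label{rem:EK}
Lemma \ref{lem:basis} is \cite[Lemma 14.2]{Fl}, and for ideals it is the
canonical decomposition of \cite{EK}. The device of getting $d^2 = 0$ by
presenting $F$ as a quotient of a larger complex also goes back to \cite{EK}.
Sk\"oldberg \cite{Sk} starts from the same two-sided Koszul complex $G$. By
algebraic Morse theory he obtains a differential of this shape for a wider
class of finitely generated modules, the crit-monotone modules with initially
linear syzygies. In the proof above Proposition \ref{pro:split} takes the
place of the Morse matching. For strongly stable ideals there is also a short
proof by mapping cones, see \cite{Pe-St}.
\end{remark}

\end{document}
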